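\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{nt}{Note}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Span}{\operatorname{Span}}
\allowdisplaybreaks
\begin{document}

\begin{center}
{\large\textbf{Maximal dimension of invariant subspaces for $(m+1)$-dimensional non-linear time-fractional partial differential equations}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we extend the maximal dimension theorem of the invariant subspace method from one space variable to any number $m$ of space variables. Under an algebraic non-degeneracy condition, every finite-dimensional invariant subspace of a non-linear operator of order $k$ has dimension at most $(2k+1)(3k+1)^{m-1}$. For homogeneous quadratic operators with constant coefficients, the condition is also necessary for the existence of a bound. This addresses a question left open by Kamran, Milson and Olver. For a wide class of second-order quasilinear operators we obtain the sharp bound $(m+1)(m+4)/2$. For the time-fractional diffusion-convection-wave equation with arbitrary smooth coefficients, whose diffusion is non-linear in every direction, we obtain the sharp bound $(m+1)(m+2)/2$, and for $m\ge2$ we determine all equations and subspaces that attain it. No particular form of the subspace is assumed. Solutions on the maximal subspaces are also given.
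\end{abstract}

\section{Introduction}
Time-fractional partial differential equations (TFPDEs) are standard models of transport with memory, and they interpolate between diffusion and wave propagation \cite{pi,kai,mk}. A basic non-linear example is the $(m+1)$-dimensional diffusion-convection-wave (DCW) equation, to which we add a reaction term:
\begin{equation}\label{dcw}
\frac{\partial^\alpha u}{\partial t^\alpha}=\HH[u]\equiv\sum_{r=1}^m\partial_r\big(P_r(u)\partial_ru\big)+\sum_{r=1}^mQ_r(u)\partial_ru+R(u),\qquad \alpha\in(0,2].
\end{equation}
Here $\partial_r=\partial/\partial x_r$, the functions $P_r,Q_r,R$ are smooth on $\R$, and the time derivative is that of Caputo \cite{pi,kai}. The initial conditions are
\begin{itemize}
\item[(i)] $u(x,0)=\varphi(x)$ if $0<\alpha\le1$,
\item[(ii)] $u(x,0)=\varphi(x)$ and $u_t(x,0)=\phi(x)$ if $1<\alpha\le2$.
\end{itemize}

If the spatial operator maps an $n$-dimensional linear space $W$ into itself, then on $W$ the equation becomes a system of $n$ fractional ODEs. This is the invariant subspace method of Galaktionov and Svirshchevskii \cite{gal,gs}, which Gazizov and Kasatkin \cite{gk} carried over to fractional equations. Equations in several space variables were treated in \cite{gs,zq,cpd,ppa}. Prakash, Priyendhu and Lakshmanan \cite{ppl} formulated the method for $(m+1)$-dimensional TFPDEs by means of $m$ types of spaces, built from products of solutions of constant coefficient ODEs of orders $n_1,\dots,n_m$. They tabulated such spaces for \eqref{dcw} with $m=3$, $R=0$, $n_i\le3$ and polynomials $P_r,Q_r$ of degree at most two.

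A search of this kind does not show whether larger invariant subspaces exist. For $m=1$, this is decided by Svirshchevskii's maximal dimension theorem: a non-linear operator of order $k$ has no finite-dimensional invariant subspace of dimension above $2k+1$ (see \cite[Chapter 2]{gs} and \cite{sv}). There are versions for coupled systems in one space variable \cite{ma,sp}. In several variables, Kamran, Milson and Olver \cite{kmo} described all operators that preserve a given space; see also \cite{gkm}. They pointed out \cite[Section 5]{kmo} that the existence of corresponding dimension bounds for non-linear partial differential operators was unknown. To our knowledge, no such bound has appeared since. Some hypothesis is needed, because $u\Delta u$ annihilates all harmonic polynomials.

The aim of this work is to identify such a hypothesis and to prove the bounds. The main results are as follows.
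\begin{itemize}
\item An operator of order $k$ that is genuinely non-linear on $W$, in the sense of section 4, satisfies $\dim W\le(2k+1)(3k+1)^{m-1}$. For $m=1$ this is Svirshchevskii's theorem.
\item For second-order quasilinear operators with a definite gradient non-linearity, the sharp bound is $(m+1)(m+4)/2$.
\item For \eqref{dcw} with diffusion that is non-linear in every direction, the sharp bound is $\binom{m+2}{2}$. It drops to $m+1$ and then to $1$ for stronger non-linearities. For $m\ge2$, the value $\binom{m+2}{2}$ is attained only by the quadratic polynomials and by one exceptional family in the plane.
\end{itemize}

The paper is arranged as follows. Section 2 attaches a graded space of polynomials to each invariant subspace. Section 3 treats second-order quasilinear operators and section 4 treats general operators. Section 5 determines the largest invariant subspaces of \eqref{dcw}, and section 6 gives solutions on them. Section 7 discusses the scope of the results.

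\section{Generalized $(m+1)$-dimensional non-linear TFPDEs: Leading forms of an invariant subspace}
In this section, we consider the equation
\begin{equation}\label{gen}
\frac{\partial^\alpha u}{\partial t^\alpha}=\F[u]\equiv F\big(x,(u_\beta)_{|\beta|\le k}\big),\qquad u_\beta=\partial^\beta u,\quad k\ge1,
\end{equation}
where $F$ is a smooth real function and $x$ lies in a connected open set $\Omega\subseteq\R^m$. By an \emph{invariant subspace} we mean a space $W$ of smooth real functions on $\Omega$, of finite dimension $n\ge1$, such that $\F[W]\subseteq W$ and no non-zero element of $W$ vanishes on a non-empty open set. The last condition is automatic for analytic functions, and hence for all spaces in \cite{ppl}. We write $\Pi_d$ for the real polynomials in $x$ of degree at most $d$. A \emph{form} is a homogeneous polynomial.

For a base point $x_0$, let $v_{[j]}$ be the part of degree $j$ of the Taylor series of $x\mapsto v(x_0+x)$. We put
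\[
W_j(x_0)=\{v\in W: v_{[i]}=0\ \text{for}\ i<j\},\qquad G_j=\{v_{[j]}:v\in W_j(x_0)\},\qquad G=\bigoplus_{j\ge0}G_j .
\]
Thus $G_j\cong W_j(x_0)/W_{j+1}(x_0)$. We call $x_0$ \emph{regular} if the dimensions of $W_0,\dots,W_{n+1}$ are constant near $x_0$. These dimensions are upper semicontinuous, so the regular points form an open dense set.

The next lemma is classical in substance. For analytic functions, its first assertion is the stabilization of Wronskian ranks \cite[Theorem 3.2]{kmo}. The second is the prolongation property of the symbol of a linear system of PDEs.

\begin{lem}\label{l1}
At a regular point, $\dim G=\dim W$ and $G$ is closed under all $\partial_r$.
\end{lem}
\noindent\textbf{Proof:}
Near the regular point, the spaces $W_j(y)$, $j\le n+1$, form smooth subbundles of the trivial bundle with fibre $W$. Let $1\le j\le n+1$, let $y\mapsto v^y\in W_j(y)$ be a smooth section, and put $w=\partial v^y/\partial y_r\in W$. Differentiating the identities $(\partial^\beta v^y)(y)=0$, $|\beta|<j$, gives $(\partial^\beta w)(y)=-(\partial_r\partial^\beta v^y)(y)$. Hence
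\begin{equation}\label{der}
w\in W_{j-1}(y),\qquad w_{[j-1]}=-\partial_r\big(v^y_{[j]}\big).
\end{equation}
Since $\dim W=n$, we have $W_i=W_{i+1}$ near the point for some $i\le n$. By \eqref{der}, derivatives of sections of $W_{i+1}$ are again sections of $W_{i+1}$, so this subspace is locally independent of $y$. Its elements then vanish on an open set, and therefore $W_i=W_{i+1}=0$. This gives $\dim G=n$. Every element of $W_j(x_0)$ extends to a local section, so \eqref{der} also gives $\partial_rG_j\subseteq G_{j-1}$. \hfill$\square$

\medskip
From now on $x_0$ is regular, and $d$ is the largest degree with $G_d\ne0$. Then $G_0=\R$ and
\begin{equation}\label{count}
\dim W=\dim G\le\dim\Pi_d=\binom{m+d}{m}.
\end{equation}
Next, we transfer the invariance to $G$. Put $F_{\beta\gamma}=\partial^2F/\partial u_\beta\partial u_\gamma$. Choose an integer $N$, $0\le N\le2k$, such that $F_{\beta\gamma}\equiv0$ whenever $|\beta|+|\gamma|>N$. For $u\in W$, we define the constant coefficient bilinear operator
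\begin{equation}\label{B}
\B_u(p,q)=\sum_{|\beta|+|\gamma|=N}F_{\beta\gamma}[u](x_0)\,\partial^\beta p\,\partial^\gamma q .
\end{equation}

\begin{lem}\label{l2}
For every $u\in W$ we have $\B_u(G_i,G_j)\subseteq G_{i+j-N}$, where $G_l=0$ for $l<0$. In particular, $\B_u(G_i,G_j)=0$ if $i+j>d+N$.
\end{lem}
\noindent\textbf{Proof:}
A finite-dimensional space of functions is closed under pointwise limits. So for $u,v,w\in W$, all derivatives of $\F[u+\varepsilon v+\delta w]$ with respect to $\varepsilon$ and $\delta$ lie in $W$. In particular,
\[
\sum_{\beta,\gamma}F_{\beta\gamma}[u]\,\partial^\beta v\,\partial^\gamma w\in W .
\]
If $v\in W_i(x_0)$, $w\in W_j(x_0)$ and $i+j\ge N$, this function has no Taylor terms of degree below $i+j-N$, and its part of that degree is $\B_u(v_{[i]},w_{[j]})$. If $i+j<N$, then $\B_u(v_{[i]},w_{[j]})=0$. \hfill$\square$

\section{Second-order $(m+1)$-dimensional quasilinear TFPDEs: Maximal dimension}
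In this section, we consider operators of the form
\begin{equation}\label{ql}
\F[u]=\sum_{r,s=1}^ma_{rs}(x,u)\,\partial_r\partial_su+f(x,u,\nabla u),
\end{equation}
where the symmetric matrix $a=(a_{rs})$ need not be definite. Let $g$ denote the Hessian matrix of $f$ with respect to $\nabla u$.

\begin{thm}\label{tq}
Let $W$ be invariant under \eqref{ql}. Suppose that $g$ is definite at $(x,u(x),\nabla u(x))$ for some $u\in W$ and $x\in\Omega$. Then
\[
\dim W\le\frac{(m+1)(m+4)}{2}.
\]
If equality holds, then $\partial a/\partial u=-\frac{2}{m+2}\,g$ at every such point. The bound is attained for every $m$.
\end{thm}
\noindent\textbf{Proof:}
By continuity, it suffices to treat the case where $x=x_0$ is regular. We may take $N=2$, and then
\[
\B_u(p,q)=pLq+qLp+g(\nabla p,\nabla q),\qquad L=\sum_{r,s} l_{rs}\partial_r\partial_s,\quad l=\frac{\partial a}{\partial u}(x_0,u(x_0)).
\]
In the following combination the terms containing $L$ cancel:
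\begin{equation}\label{id}
p^2\B_u(q,q)-2pq\,\B_u(p,q)+q^2\B_u(p,p)=g(\omega,\omega),\qquad\omega=p\nabla q-q\nabla p.
\end{equation}
Fix $0\ne p\in G_d$. Since $g$ is definite, the left side vanishes identically only if $q$ is a constant multiple of $p$. We now apply Lemma \ref{l2}.
\begin{itemize}
\item If $d\ge3$ and $q\in G_d$, all three terms vanish. Hence $G_d=\R p$.
\item If $d\ge5$, all three terms also vanish when $q$ is a non-zero first derivative of $p$, because $2(d-1)>d+2$. Such a $q$ is not a multiple of $p$. Hence $d\le4$.
\item If $d=4$ and $q\in G_3$, then $\B_u(p,p)=\B_u(p,q)=0$ and $\B_u(q,q)=\lambda p$ with $\lambda\in\R$. So $g(\omega,\omega)=\lambda p^3$. Fix $y$ with $p(y)\neq0$. If $\omega(y)=0$, then $\lambda=0$, so $\omega\equiv0$ and $q=0$. Thus the linear map $q\mapsto\omega(y)$ is injective, and $\dim G_3\le m$.
\end{itemize}
Therefore $\dim W\le\binom{m+2}{2}+m+1=(m+1)(m+4)/2$.

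Equality forces $d=4$ and $\Pi_2\subseteq G$. After a linear change of variables and possibly a change of sign, $g=2I$. If $m=1$, then $\B_u(x^4,x^4)=0$ gives $l=-4/3$, as claimed. Let $m\ge2$ and $\ell=e\cdot x$. From $\B_u(p,\ell^2)\in\R p$ we obtain
\[
\ell\,(\ell Lp+4e\cdot\nabla p)\in\R p.
\]
For a dense set of vectors $e$, the form $\ell$ does not divide $p$, so the bracket is zero. Hence $xLp+4\nabla p=0$. It follows that $p$ is a multiple of $|x|^4$ and that $L|x|^4=-16|x|^2$. Since $L|x|^4=4|x|^2\operatorname{tr}l+8\,x\cdot lx$, we obtain $l=-\frac{4}{m+2}I$.

Finally, we check that the bound is attained by
\begin{equation}\label{conf}
\F[u]=u\Delta u-\tfrac{m+2}{4}|\nabla u|^2,\qquad W=\Pi_2+\Span\{x_1|x|^2,\dots,x_m|x|^2,|x|^4\}.
\end{equation}
Write $\F[u]=\frac12\B(u,u)$ with $\B$ symmetric, and put $p=|x|^4$. For a form $q$ of degree $j$, Euler's identity gives
\[
\B(p,q)=p\Delta q+(m+2)(4-2j)|x|^2q.
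\]
This is zero for $q=p$ and for $q=x_r|x|^2$, and it lies in $W$ for $j\le2$. Since $W$ is closed under differentiation, $\B(\partial_rp,w)=\partial_r\B(p,w)-\B(p,\partial_rw)\in W$ for all $w\in W$. Also $\B(\Pi_2,\Pi_2)\subseteq\Pi_2$. Hence $W$ is invariant. \hfill$\square$

\begin{nt}
The pressure $v=u^\sigma$ of the equation $u_t=\nabla\cdot(u^\sigma\nabla u)$, $\sigma\ne0$, satisfies $v_t=v\Delta v+\sigma^{-1}|\nabla v|^2$. Theorem \ref{tq} applies for every $\sigma$, and the bound is attained exactly when $\sigma=-4/(m+2)$. Quartic invariant subspaces at this exponent go back to Galaktionov \cite{gal} and King \cite{king}; see also \cite[Chapter 6]{gs} and \cite{sv2}. We claim no novelty for the example \eqref{conf}. The new point is that it cannot be exceeded when $m\ge2$.
\end{nt}

\section{Generalized $(m+1)$-dimensional non-linear TFPDEs: Maximal dimension theorem}
Now, we return to the general operator \eqref{gen}. For a point $x$, a function $u$ and $a=0,\dots,N$, we define
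\[
\sigma_a(\xi,\eta)=\sum_{|\beta|=a,\ |\gamma|=N-a}F_{\beta\gamma}[u](x)\,\xi^\beta\eta^\gamma,\qquad\xi,\eta\in\CC^m.
\]
Note that $\sigma_a=0$ unless $a\le k$ and $N-a\le k$. We call $\xi\in\CC^m\setminus\{0\}$ a \emph{null vector} at $(x,u)$ if
\begin{equation}\label{null}
\sigma_a(\xi,\xi)=\sigma_a(\xi,\bar\xi)=0,\qquad a=0,\dots,N.
\end{equation}
We say that $\F$ is \emph{genuinely non-linear on $W$} if, at some point $x$, no vector is null at $(x,u)$ for all $u\in W$ simultaneously. In particular, if there is no null vector at $(x,0)$ for one point $x$, then $\F$ is genuinely non-linear on every $W$.

\begin{thm}\label{tm}
Let $W$ be an invariant subspace of an operator $\F$ of order $k$ in $m$ variables. If $\F$ is genuinely non-linear on $W$, then
\[
\dim W\le(2k+1)(3k+1)^{m-1}.
\]
\end{thm}
\noindent\textbf{Proof:}
Condition \eqref{null} is unchanged when $\xi$ is multiplied by a non-zero complex number. By compactness of the unit sphere, finitely many $u\in W$ already have no common null vector at the given point, and they have none at nearby points. So we may work at a regular point $x_0$.

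Let $G^{\CC}$ be the complexification of $G$. It is closed under conjugation, differentiation and all $\B_u$. Put $(i)_a=i(i-1)\cdots(i-a+1)$. For $z=\xi\cdot x$ and $\zeta=\eta\cdot x$, we have
\begin{equation}\label{pw}
\B_u(z^i,\zeta^j)=\sum_a\sigma_a(\xi,\eta)\,(i)_a(j)_{N-a}\,z^{i-a}\zeta^{j-N+a}.
\end{equation}

\emph{Step 1. If $\xi\ne0$ and $z^{2k+1}\in G^{\CC}$, then $\sigma_a(\xi,\xi)=0$ for all $a$ and all $u\in W$.}

Let $D\ge2k+1$ be the largest exponent with $z^D\in G^{\CC}$. All lower powers of $z$ lie in $G^{\CC}$. By \eqref{pw}, the polynomial
\[
c(i,j)=\sum_a\sigma_a(\xi,\xi)(i)_a(j)_{N-a}
\]
vanishes at all integer points with $0\le i,j\le D$ and $i+j>D+N$.

Put $h=\max(N-k,0)$ and $\nu=N-2h$, so that $\nu\ge0$ and $N+\nu\le2k$. Only terms with $a\ge h$ and $N-a\ge h$ occur in $c$. Hence $c=(i)_h(j)_h\,\tilde c$ with $\deg\tilde c\le\nu$. Consider the points $(i,j)=(D-i',D-j')$, where $i',j'\ge0$ are integers and $i'+j'\le\nu$. At these points,
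\[
i+j\ge2D-\nu>D+N,\qquad i,j\ge D-\nu>N\ge h,
\]
so $\tilde c$ vanishes there. A polynomial of degree at most $\nu$ that vanishes on this triangular grid is zero. The products $(i)_a(j)_{N-a}$ are linearly independent, and the claim follows.

If $\xi$ is a complex multiple of a real vector, the conclusion of Step 1 says that $\xi$ is a common null vector. This is excluded, and so
\begin{equation}\label{real}
(\xi\cdot x)^{2k+1}\notin G^{\CC}\quad\text{for every real }\xi\ne0 .
\end{equation}

\emph{Step 2. For every $\xi\in\CC^m\setminus\{0\}$ we have $z^{3k+1}\notin G^{\CC}$.}

Suppose that $z^{3k+1}\in G^{\CC}$. By \eqref{real}, the linear forms $z$ and $\bar z$ are independent. By Step 1, and because $\xi$ is not a common null vector, $\sigma_a(\xi,\bar\xi)\ne0$ for some $a$ and some $u\in W$. Then \eqref{pw} shows that
\[
f=\B_u(z^{3k+1},\bar z^{3k+1})\in G^{\CC}
\]
is a non-zero form in $z,\bar z$, and that both exponents are at least $2k+1$ in each of its monomials.

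Let $q$ be a non-zero binary form of degree $2k+1$. Then $q(\partial_z,\partial_{\bar z})f\ne0$. Indeed, the term of $q$ of lowest degree in $\partial_z$, applied to the term of $f$ of highest degree in $z$, gives a non-zero monomial, and every other pair of terms gives a lower power of $z$.

By duality, the derivatives of $f$ of order $\deg f-(2k+1)$ span all forms of degree $2k+1$ in $z,\bar z$. In particular $(z+\bar z)^{2k+1}\in G^{\CC}$, which contradicts \eqref{real}.

\emph{Step 3. Counting the dimension.}

We use Macaulay's duality. Let $I_j$ be the space of forms $q\in\CC[\xi]$ of degree $j$ with $q(\partial)G_j=0$. Since $G$ is closed under differentiation, $I=\bigoplus_j I_j$ is an ideal. Moreover, $\dim\CC[\xi]/I=\dim G=\dim W$.

For a form $q$ of degree $j$, we have $q(\partial)(\xi\cdot x)^j=j!\,q(\xi)$. Hence $\xi$ is a common zero of $I_j$ if and only if $(\xi\cdot x)^j\in G^{\CC}$. By \eqref{real}, there is a non-zero $q_1\in I_{2k+1}$. By Step 2, the forms in $I_{3k+1}$ have no common zero in projective space. We can therefore choose $q_2,\dots,q_m\in I_{3k+1}$ successively, so that each vanishes identically on no irreducible component of the projective zero set of its predecessors. Then $q_1,\dots,q_m$ have no common zero except the origin.

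Any $m$ forms of positive degree in $m$ variables with this property are a regular sequence, and the quotient by them has dimension equal to the product of their degrees \cite{eis}. Thus
\[
\dim W\le\dim\CC[\xi]/(q_1,\dots,q_m)=(2k+1)(3k+1)^{m-1}.\tag*{$\square$}
\]

\begin{nt}
For $m=1$ the hypothesis is no restriction. Let $F$ be non-linear and take $N$ minimal. If $\dim W>2k+1$, then $G\supseteq\Pi_k$, so the elements of $W$ realize all $k$-jets at each regular point. Hence $\F$ is genuinely non-linear on $W$, which contradicts Theorem \ref{tm}. This recovers the bound $2k+1$.
\end{nt}

Next, we examine how far the hypothesis and the bound can be improved.

\begin{thm}\label{ts}\leavevmode
\begin{itemize}
\item[(i)] Let $\F[u]=\frac12\B(u,u)+\Lambda u$ have constant coefficients, where $\Lambda$ is linear and every term of the symmetric bilinear operator $\B$ has total order $N$. The dimensions of the invariant subspaces of $\F$ are bounded if and only if there is no null vector.
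\item[(ii)] For all $k$ and $m$, some operator of order $k$ without null vectors has an invariant subspace of dimension $k^m$.
\item[(iii)] If $W$ is invariant and the matrix $(F_{\beta\gamma}[u](x))_{|\beta|=|\gamma|=k}$ is definite for some $u\in W$ and $x\in\Omega$, then $\dim W\le\binom{m+2k}{m}$. This bound is attained.
\end{itemize}
\end{thm}
\noindent\textbf{Proof:}
(i) Here $\B_u=\B$ for all $u$. If there is no null vector, Theorem \ref{tm} applies. If $\xi$ is null, let $W$ be spanned by the real and imaginary parts of $(\xi\cdot x)^j$, $0\le j\le n$. By \eqref{pw} and its complex conjugate, $\B(W,W)=0$. Since $W$ is closed under differentiation, $\Lambda W\subseteq W$. Thus $W$ is invariant and $\dim W>n$, where $n$ is arbitrary.

(ii) For $\F[u]=\sum_r(\partial_r^ku)^2$ we have $\sigma_k(\xi,\bar\xi)=2\sum_r|\xi_r|^{2k}>0$. This operator annihilates the polynomials of degree less than $k$ in each variable.

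(iii) Take $N=2k$ and a nearby regular point. If $d\ge k$ and $0\ne p\in G_d$, then $\B_u(p,p)\ne0$ by definiteness. Lemma \ref{l2} gives $d\le2k$, and \eqref{count} gives the bound. It is attained because $\sum_{|\beta|=k}(\partial^\beta u)^2$ preserves $\Pi_{2k}$. \hfill$\square$

\section{Determining the largest invariant subspaces for the DCW equation \eqref{dcw}}
\subsection{Sharp bounds for the dimension}
The diffusivity of \eqref{dcw} in the direction $\xi\in\R^m$ is $P_\xi(s)=\sum_rP_r(s)\xi_r^2$. For $j=1,2,3$, we introduce the condition
\begin{itemize}
\item[$(C_j)$] for no real $\xi\ne0$ is $P_\xi(s)$ a polynomial in $s$ of degree less than $j$.
\end{itemize}
Here the zero function counts as such a polynomial. Thus $(C_1)$ says that the diffusion is non-linear in every direction. If $P_r=c_rP$ with all $c_r>0$, then $(C_j)$ simply says that $P^{(j)}\not\equiv0$.

\begin{thm}\label{td}
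Let $W$ be invariant under $\HH$, with arbitrary smooth $Q_r$ and $R$. Then
\[
\dim W\le\binom{m+2}{2}\ \text{under }(C_1),\qquad\dim W\le m+1\ \text{under }(C_2),\qquad\dim W=1\ \text{under }(C_3).
\]
Each bound is attained. If the $Q_r$ are constant, $R$ is affine and $(C_1)$ fails, then $\HH$ has invariant subspaces of every dimension.
\end{thm}
\noindent\textbf{Proof:}
Write $\HH[u]=\sum_r\partial_r^2\tilde P_r(u)+\sum_r\partial_r\tilde Q_r(u)+R(u)$, where $\tilde P_r'=P_r$ and $\tilde Q_r'=Q_r$. For $u,v\in W$, differentiating $\HH[u+\varepsilon v]$ exactly $j+1$ times at $\varepsilon=0$ gives
\begin{equation}\label{var}
\sum_r\partial_r^2\big(P_r^{(j)}(u)v^{j+1}\big)+\sum_r\partial_r\big(Q_r^{(j)}(u)v^{j+1}\big)+R^{(j+1)}(u)v^{j+1}\in W.
\end{equation}
Assume $(C_j)$ and $d\ge1$, and let $0\ne p\in G_d$. Since $G_0=\R$, the value $s=u(x_0)$ is arbitrary. Let $V\subseteq\R^m$ be the span of the vectors $(P_1^{(j)}(s),\dots,P_m^{(j)}(s))$, $s\in\R$. Taking the lowest Taylor part of \eqref{var} and forming linear combinations, we obtain
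\begin{equation}\label{lap}
\sum_ra_r\partial_r^2(p^{j+1})\in G_{(j+1)d-2}\qquad\text{for all }a\in V.
\end{equation}

By $(C_j)$, no non-zero vector with non-negative entries is orthogonal to $V$. By Gordan's alternative, that is, by separation of $V$ from the open positive orthant, $V$ contains a vector $a$ with positive entries. After rescaling the variables, the form in \eqref{lap} is $\Delta(p^{j+1})$.

This form is not zero. Otherwise $p^{j+1}$ would be a harmonic form, hence orthogonal on the unit sphere to the form $p^{j-1}$ of lower degree, and the integral of $p^{2j}$ over the sphere would vanish. Therefore $(j+1)d-2\le d$, that is, $jd\le2$. The three bounds now follow from \eqref{count}.

The space $\Pi_2$ is invariant if the $P_r$ and $R$ are affine and the $Q_r$ are constant. The space $\Pi_1$ is invariant if the $P_r$ are quadratic and the $Q_r$ and $R$ are affine. The space $\Pi_0$ is always invariant. So the bounds are attained.

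Finally, if $P_\xi$ and $\sum_rQ_r\xi_r$ are constant and $R$ is affine, then the polynomials in $\xi\cdot x$ of degree less than $n$ form an invariant subspace for every $n$. \hfill$\square$

\begin{nt}
Theorem \ref{td} limits the orders $n_i$ that can occur in \cite{ppl}. For the Type-$(p+1)$ space of that paper, $0\le p\le m-1$, the space $G$ is spanned by the monomials $x^\beta$ with $\beta_i<n_i$ and at most $m-p$ non-zero exponents. Under $(C_1)$ we have $d\le2$, so the $m-p$ largest of the numbers $n_i-1$ have sum at most $2$. In particular, all $n_i\le3$.

Moreover, $G$ cannot contain both a square $x_i^2$ and a mixed product $x_rx_s$. Hence these types have dimension at most $\max\{2m+1,\binom{m+1}{2}+1\}$. For $m=3$ this is $7$, whereas the true maximum is $10$. On the other hand, the space $\Span\{1,x_1,x_2,x_3\}$, found in \cite{ppl} for quadratic $P_r$, has the largest possible dimension whenever the coefficients of $u^2$ are all positive or all negative.
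\end{nt}

\subsection{Classification of the invariant subspaces of maximal dimension}
\begin{thm}\label{tc}
Let $m\ge2$, let $(C_1)$ hold, and let $W$ be invariant under $\HH$ with $\dim W=\binom{m+2}{2}$. Then $P_r''=Q_r''=R'''=0$ for all $r$. After a rescaling of the variables $x_r$, the quadratic part of $\HH[u]$ is $\pm L(u^2)$, where
\[
L=\Delta+b\cdot\nabla+c,\qquad b\in\R^m,\quad c\in\R,
\]
and one of the following holds.
\begin{itemize}
\item[(a)] $b=0$, $c=0$ and $W=\Pi_2$.
\item[(b)] $m=2$, $b\ne0$ and $c=|b|^2/4$. In orthonormal coordinates with $b=(8\mu,0)$,
\begin{equation}\label{exc}
W=\Span\{1,\ \cos2\mu x_2,\ \sin2\mu x_2,\ e^{-\mu x_1}\cos\mu x_2,\ e^{-\mu x_1}\sin\mu x_2,\ e^{-2\mu x_1}\}.
\end{equation}
\end{itemize}
Conversely, these spaces are invariant whatever the linear and constant terms of $\HH$ are. In particular, if $m\ge3$ or $R=0$, then $\Pi_2$ is the only space that attains the bound.
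\end{thm}
\noindent\textbf{Proof:}
We begin with the converse. Both spaces contain $1$ and are closed under differentiation, so only the term $L(u^2)$ has to be checked. Case (a) is clear. In case (b), we use the log-polar variables $X+iY=e^{\mu(x_1+ix_2)}$. The space \eqref{exc} consists of the functions $u=e^{-2\mu x_1}q(X,Y)$ with $\deg q\le2$. Since $Lw=e^{-4\mu x_1}\Delta(e^{4\mu x_1}w)$ and $\Delta=\mu^2e^{2\mu x_1}\Delta_{X,Y}$, we have
\begin{equation}\label{lp}
L(u^2)=\mu^2e^{-2\mu x_1}\Delta_{X,Y}(q^2)\in W.
\end{equation}

\emph{Step 1. The operator is quadratic.}

By the proof of Theorem \ref{td}, $G=\Pi_2$ at every regular point. So an element of $W$ is determined by its 2-jet $v_{[0]}+v_{[1]}+v_{[2]}$, and this jet is arbitrary.

In \eqref{var}, take $j=2$, $u(x_0)=s$ and $v$ with 2-jet $x_r^2$. The resulting element of $W$ has zero 2-jet, so it is zero. Its part of degree 4 is $30P_r''(s)x_r^4$, so all $P_r''$ vanish identically. Its part of degree 5 is then $6Q_r''(s)x_r^5$, so all $Q_r''$ vanish identically. Its part of degree 6 is then $R'''(s)x_r^6$, so $R'''=0$.

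By $(C_1)$, the constants $P_r'$ are non-zero and of one sign. A rescaling gives the stated form of $L$, and \eqref{var} with $j=1$ gives $L(v^2)\in W$ for all $v\in W$.

Since the 2-jet determines the element, there are linear maps $A_i$, from forms of degree $i$ to cubic forms, such that
\begin{equation}\label{sys}
v_{[3]}=A_2v_{[2]}+A_1v_{[1]}+A_0v_{[0]}\qquad\text{for all }v\in W.
\end{equation}
They depend smoothly on the regular point. We determine them in turn.

\emph{Step 2. The map $A_2$.}

Let $\ell=e\cdot x$ with $|e|=1$. Let $v\in W$ have 2-jet $\ell^2$, and put $f=A_2\ell^2$. The function $L(v^2)$ has 2-jet $12\ell^2$, and therefore
\begin{equation}\label{idem}
L(v^2)=12v.
\end{equation}
The cubic part of this identity is $6f=\Delta(\ell^2f)+2(b\cdot e)\ell^3$. Write $x=\ell e+y$ with $y\perp e$, and $f=f_3+\ell f_2+\ell^2f_1+\ell^3f_0$, where $f_i$ is a form of degree $i$ in $y$. Then
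\[
\Delta(\ell^2f)=2f_3+6\ell f_2+\ell^2(12f_1+\Delta_yf_3)+\ell^3(20f_0+\Delta_yf_2).
\]
Comparing powers of $\ell$, we obtain
\begin{equation}\label{fs}
f_3=0,\qquad f_1=0,\qquad14f_0+\Delta_yf_2+2b\cdot e=0.
\end{equation}

For $m\ge2$, a polynomial in $(e,x)$ that vanishes at all real points with $e\cdot x=0$ is divisible by $e\cdot x$. So $f_3=0$ gives
\[
A_2(e\cdot x)^2=2(e\cdot x)\,T(e,x,x),
\]
where $T$ is trilinear and symmetric in its last two arguments. Next, $f_1=4T(e,e,y)=0$ for $y\perp e$. By the same divisibility, $T(e,e,x)=(\vartheta\cdot e)(e\cdot x)$ for some vector $\vartheta$. The trilinear form $T(e,x,x')-(\vartheta\cdot e)(x\cdot x')$ is thus skew in its first two arguments and symmetric in its last two, so it is zero. Since squares span the quadratic forms, $A_2p=|x|^2\,\vartheta\cdot\nabla p$.

It follows that $f_0=2\vartheta\cdot e$ and $f_2=2(\vartheta\cdot e)|y|^2$. The last equation in \eqref{fs} then gives $b=-2(m+6)\vartheta$. We rotate the axes so that $b=(|b|,0,\dots,0)$, and obtain
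\[
A_2=\theta|x|^2\partial_1,\qquad\theta=-\frac{|b|}{2(m+6)}.
\]
In particular, $A_2$ does not depend on the base point.

\emph{Step 3. The map $A_1$ and the constant $c$.}

Let $D_r$ denote differentiation with respect to the $r$-th coordinate of the base point. Then $D_rv_{[j]}=\partial_rv_{[j+1]}$, and \eqref{sys} gives
\begin{equation}\label{comp}
\partial_rv_{[4]}=A_2\partial_rv_{[3]}+A_1\partial_rv_{[2]}+A_0\partial_rv_{[1]}+(D_rA_1)v_{[1]}+(D_rA_0)v_{[0]}.
\end{equation}
If the 2-jet of $v$ is a quadratic form $p$, this reads $\partial_rv_{[4]}=A_2\partial_rA_2p+A_1\partial_rp$. We use three choices of $p$.
\begin{itemize}
\item For $p=x_2^2$ we have $A_2p=0$, so $v_{[4]}$ depends only on $x_2$. Hence, for some number $\kappa$,
\[
A_1x_2=\kappa x_2^3,\qquad v=x_2^2+\tfrac{\kappa}{2}x_2^4+O(|x|^5).
\]
\item For $p=x_1^2$ we find $\partial_rv_{[4]}=4\theta^2|x|^2x_r$ for $r\ge2$, and $\partial_1v_{[4]}=12\theta^2|x|^2x_1+2A_1x_1$. Hence $v_{[4]}=\theta^2|x|^4+\lambda x_1^4$ for some number $\lambda$, and
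\[
A_1x_1=-4\theta^2|x|^2x_1+2\lambda x_1^3.
\]
\item For $p=x_1x_2$ we find
\[
\partial_1v_{[4]}=2\theta^2|x|^2x_2+\kappa x_2^3,\qquad\partial_2v_{[4]}=-2\theta^2|x|^2x_1+2\lambda x_1^3.
\]
\end{itemize}
In the last case, equality of the mixed derivatives gives
\[
2\theta^2(|x|^2+2x_2^2)+3\kappa x_2^2=-2\theta^2(|x|^2+2x_1^2)+6\lambda x_1^2.
\]
Thus $\kappa=-8\theta^2/3$ and $\lambda=4\theta^2/3$. If $m\ge3$, the coefficient of $x_3^2$ also gives $\theta=0$.

For the element $v$ with 2-jet $x_2^2$, we have $v^2=x_2^4+\kappa x_2^6+O(|x|^7)$. The quartic part of \eqref{idem} gives $30\kappa+c=6\kappa$, that is, $c=64\theta^2$. So either $b=0$ and $c=0$, or $m=2$, $b\ne0$ and $c=|b|^2/4$.

In the first case the axes were arbitrary, so $A_1=0$. In the second case, the formulas above determine $A_1$. In both cases $A_1$ does not depend on the base point.

\emph{Step 4. Uniqueness of $W$.}

If the 2-jet of $v$ is $x_i$, then \eqref{comp} reads $\partial_rv_{[4]}=A_2\partial_rA_1x_i+\delta_{ri}A_0(1)$. Suppose that two cubic forms, used as $A_0(1)$, both make the right side a gradient for $i=1,2$. Their difference depends only on $x_1$, and also only on $x_2$, so it is zero. Hence $A_0$ is also determined by $b$ and does not depend on the base point.

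Let $W^*$ be the space given in (a) or (b) for these $b$ and $c$. It is invariant, so the argument above applies to it as well. Thus the elements of $W$ and of $W^*$ satisfy the same constant coefficient system \eqref{sys} on a dense set, and hence on $\Omega$. This system expresses all third derivatives linearly through lower ones. Since $\Omega$ is connected, a solution is determined by its 2-jet at one point. The solution space therefore has dimension at most $\binom{m+2}{2}$, and $W=W^*$. \hfill$\square$

\section{Exact solutions of \eqref{dcw}}
This section applies the reduction of \cite{gk,ppl} to the two maximal subspaces. On either of them, $\HH[u]=h+\Lambda u+K(u,u)$, where $h$ is a constant, $\Lambda:W\to W$ is linear and $K:W\times W\to W$ is bilinear. Let $\varphi,\phi\in W$, with $\phi=0$ if $\alpha\le1$. The standard fractional power series method gives the solution
\begin{equation}\label{ser}
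u=\sum_{i,j\ge0}t^{i\alpha+j}u_{ij},\qquad u_{00}=\varphi,\quad u_{01}=\phi,\quad u_{0j}=0\ \ (j\ge2),
\end{equation}
where
\[
u_{i+1,j}=\frac{\Gamma(i\alpha+j+1)}{\Gamma(i\alpha+\alpha+j+1)}\Big(\delta_{i0}\delta_{j0}h+\Lambda u_{ij}+\sum_{i'\le i,\ j'\le j}K(u_{i'j'},u_{i-i',j-j'})\Big).
\]
To see that it converges, fix a norm on $W$. The quotients of gamma functions are bounded. So for a large constant $C$, induction on $i$ shows that $\|u_{ij}\|$ is at most the coefficient of $s^it^j$ in the solution $Z$ of
\[
Z=\|\varphi\|+\|\phi\|t+Cs(1+Z+Z^2).
\]
By the implicit function theorem, $Z$ is analytic near $s=t=0$. Hence \eqref{ser} converges for small $t\ge0$, and termwise differentiation shows that it solves the initial value problem.

\subsection{Exact solutions of \eqref{dcw} using the polynomial subspace}
Let $P_r=\tau_{r1}u+\tau_{r0}$, $Q_r=\rho_r$ and $R=0$, and put $T_i=\operatorname{diag}(\tau_{1i},\dots,\tau_{mi})$. For $u=\frac12x\cdot M(t)x+w(t)\cdot x+\Psi(t)$ with $M$ symmetric, equation \eqref{dcw} becomes
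\begin{align*}
\frac{d^\alpha M}{dt^\alpha}&=\operatorname{tr}(T_1M)M+2MT_1M,\\
\frac{d^\alpha w}{dt^\alpha}&=\operatorname{tr}(T_1M)w+2MT_1w+M\rho,\\
\frac{d^\alpha\Psi}{dt^\alpha}&=\operatorname{tr}(T_1M)\Psi+w\cdot T_1w+\operatorname{tr}(T_0M)+\rho\cdot w.
\end{align*}
The series \eqref{ser} solves this system for arbitrary initial values. Quadratic solutions are well known for the integer-order porous medium equation \cite{gs,dm}. Theorem \ref{td} shows that, when the $\tau_{r1}$ are non-zero and of one sign, no invariant subspace admits more free initial data.

\subsection{Exact solutions of \eqref{dcw} using the exponential and trigonometric subspace}
Now, we consider the $(2+1)$-dimensional equation
\[
\frac{\partial^\alpha u}{\partial t^\alpha}=\nabla\cdot\big((2u+\tau)\nabla u\big)+16\mu u\,\partial_1u+16\mu^2u^2,
\]
which belongs to case (b) of Theorem \ref{tc}. The series \eqref{ser} applies to all initial data in \eqref{exc}. On a three-dimensional part of \eqref{exc} there is a closed form. Put
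\[
u=\Psi(t)e^{-2\mu x_1}+e^{-\mu x_1}\big[(\gamma_1+\eta_1t)\cos\mu x_2+(\gamma_2+\eta_2t)\sin\mu x_2\big],
\]
and write $\gamma=(\gamma_1,\gamma_2)$, $\eta=(\eta_1,\eta_2)$ and $\lambda=4\mu^2\tau$. By \eqref{lp}, the equation reduces to
\[
\frac{d^\alpha\Psi}{dt^\alpha}=\lambda\Psi+2\mu^2|\gamma+\eta t|^2.
\]
In terms of the Mittag-Leffler function $E_{\alpha,r}(y)=\sum_{i\ge0}y^i/\Gamma(i\alpha+r)$, its solution is
\begin{align*}
\Psi(t)={}&\gamma_0E_{\alpha,1}(\lambda t^\alpha)+\eta_0tE_{\alpha,2}(\lambda t^\alpha)+2\mu^2|\gamma|^2t^\alpha E_{\alpha,\alpha+1}(\lambda t^\alpha)\\
&+4\mu^2(\gamma\cdot\eta)\,t^{\alpha+1}E_{\alpha,\alpha+2}(\lambda t^\alpha)+4\mu^2|\eta|^2t^{\alpha+2}E_{\alpha,\alpha+3}(\lambda t^\alpha).
\end{align*}
The constants $\gamma_i,\eta_i$ are arbitrary, except that $\eta_0=\eta_1=\eta_2=0$ when $\alpha\le1$. This solution exists for all $t\ge0$.

\section{Discussions and concluding remarks}
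\subsection{Discussions}
The bounds concern only the spatial operator. They therefore hold equally for integer-order equations and for any other linear time derivative. They are collected below.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Operator & Bound for $\dim W$ & Sharpness\\
\hline
Genuinely non-linear, order $k$ & $(2k+1)(3k+1)^{m-1}$ & $k^m$ occurs\\
Definite Hessian in the $k$-th derivatives & $\binom{m+2k}{m}$ & attained\\
\eqref{ql} with definite $g$ & $(m+1)(m+4)/2$ & attained\\
\eqref{dcw} under $(C_1)$, $(C_2)$, $(C_3)$ & $\binom{m+2}{2}$, \ $m+1$, \ $1$ & attained\\
\hline
\end{tabular}
\end{center}

Two points remain open. First, the bound of Theorem \ref{tm} has the correct order $k^m$ for fixed $m$, but we do not claim that it is attained for $m\ge2$. Second, the non-degeneracy conditions have been shown to be necessary only for the operators of Theorem \ref{ts}(i), and for \eqref{dcw} with constant $Q_r$ and affine $R$. For other degenerate operators, lower-order non-linear terms may still limit the dimension, and we have not decided when they do.

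\subsection{Concluding remarks}
In this work, we have proved a maximal dimension theorem for the invariant subspace method in any number of space variables, with no assumption on the form of the subspace. For the time-fractional DCW equation with non-linear diffusion in every direction, the bound is sharp for every $m$, and all cases of equality have been found for $m\ge2$. These results show how large a family of exact solutions the method can provide, and so they tell us when a search for larger subspaces can stop.

\end{document}
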